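\documentclass[twoside,a4paper]{amsart}

\usepackage{amsmath, amssymb}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\N}{{\mathbb N}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\D}{{\mathbb D}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\Prob}{{\mathbb P}}
\newcommand{\LL}{{\mathcal L}}
\newcommand{\CC}{{\mathcal C}}
\newcommand{\dd}{{\mathrm d}}
\newcommand{\ic}{{\mathrm i}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[Kac's Law for OPUC of a General Measure]{Kac's Law for Random Polynomials \\ Spanned by OPUC of a General Measure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let \( \{\varphi_k\} \) be the orthonormal polynomials of a conjugate-symmetric probability measure \( \mu \) on the unit circle, and let \( N_n \) be the number of real zeros of \( \sum_{k<n}\eta_k\varphi_k \), where the \( \eta_k \) are i.i.d. with mean zero and variance one. We show that Kac's law requires neither smoothness of \( \mu \) nor decay of the recurrence coefficients. If \( \mu(I)\geq c|I|^A \) for the arcs \( I \) near \( \pm1 \), then
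\[
N_n/\log n\to 2/\pi
\]
in every \( L^p \), \( p<\infty \), along a set of degrees of density one. The measure may be singular, and it is arbitrary away from \( \pm1 \). If \( \pm1 \) are also Lebesgue points of positive density, no degree is exceptional. In general, exceptional degrees occur even for weights uniformly close to a constant. For Gaussian coefficients we obtain upper and lower bounds valid for every measure, and we show that the upper bound \( (2/\pi)\log n+O(1) \) of Yattselev and Yeager is attained on average, with bounded error, by every measure that is doubling near \( \pm1 \). The proofs rest on an exact sum rule for the hyperbolic derivatives of \( \varphi_n/\varphi_n^* \).
\end{abstract}

\subjclass[2020]{Primary: 30C15; Secondary: 42C05, 60F25}

\maketitle

\section{Introduction and Main Results}

Kac \cite{Kac} proved that the polynomial \( \eta_0+\eta_1z+\cdots+\eta_{n-1}z^{n-1} \) with i.i.d. standard real Gaussian coefficients has on average
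\begin{equation}
\label{Kac}
\frac{2+o(1)}\pi\log n
\end{equation}
real zeros. Ibragimov and Maslova \cite{IM} extended this law to centered coefficients in the domain of attraction of the normal distribution. The monomials are orthonormal with respect to the normalized arclength measure \( \sigma \) on the unit circle \( \T \), and one may ask which properties of \( \sigma \) are responsible for \eqref{Kac}. The corresponding question for orthogonal polynomials on the real line was studied by Lubinsky, Pritsker, and Xie \cite{LPX} for Gaussian coefficients and by Do, Nguyen, and Vu \cite{DNV} for more general ones.

Throughout, \( \mu \) is a conjugate-symmetric probability measure on \( \T \) with infinite support. Its orthonormal polynomials \( \varphi_k \) have real coefficients and satisfy
\begin{equation}
\label{rec}
\rho_k\varphi_{k+1}=z\varphi_k-\alpha_k\varphi_k^*,\qquad \rho_k\varphi_{k+1}^*=\varphi_k^*-\alpha_kz\varphi_k,
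\end{equation}
where \( \varphi_k^*(z)=z^k\varphi_k(1/z) \), \( \alpha_k\in(-1,1) \), and \( \rho_k=(1-\alpha_k^2)^{1/2} \). Put
\[
P_n(z)=\sum_{k=0}^{n-1}\eta_k\varphi_k(z),\qquad K_n(z,w)=\sum_{k=0}^{n-1}\varphi_k(z)\overline{\varphi_k(w)},
\]
where the \( \eta_k \) are real i.i.d. random variables with mean zero and variance one. Let \( N_n \) be the number of real zeros of \( P_n \). Zeros are counted with multiplicity, and the zero polynomial is considered to have none. We write \( E_n \) for the expectation of \( N_n \) when the \( \eta_k \) are Gaussian. Yattselev and Yeager \cite[Theorem~1.1]{YY} showed that the intensity of real zeros is then \( \pi^{-1}(1-h_n^2(x))^{1/2}/|1-x^2| \), where
\[
h_n(x)=\frac{(1-x^2)b_n^\prime(x)}{1-b_n^2(x)},\qquad b_n=\frac{\varphi_n}{\varphi_n^*}.
\]
Since \( h_n(1/x)=h_n(x) \), this gives
\begin{equation}
\label{YY}
E_n=\frac2\pi\int_{-1}^1\frac{\sqrt{1-h_n^2(x)}}{1-x^2}\dd x.
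\end{equation}
They proved that \( E_n\leq(2/\pi)\log n+O(1) \) if \( \mu \) is doubling on arcs centered at \( \pm1 \). They obtained \eqref{Kac} under the much stronger and global condition \( \alpha_k=O(k^{-p}) \), \( p>3/2 \), and also after a point mass at \( 1 \) is added to such a measure. Aljubran and Yattselev found complete asymptotic expansions of \( E_n \) for analytic positive weights \cite{AY19} and for constant \( \alpha_k\neq0 \) \cite{AY21}. In the latter case the leading term drops to \( (1/\pi)\log n \), which supported their guess that the constant might change when the \( \alpha_k \) decay slowly or not at all. All these results concern Gaussian coefficients.

We show that Kac's law holds as soon as \( \mu \) is not too thin near \( \pm1 \), whatever the size of the \( \alpha_k \), provided that a set of degrees of density zero is discarded. Our main result, Theorem~\ref{thm:main}, establishes this for all coefficient laws of mean zero and variance one.

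Instead of estimating an individual \( h_n \), we compute a weighted sum of the \( h_n^2 \). For \( y>0 \), an integer \( k\geq1 \), and \( t\in[k,k+1) \), set
\[
\beta_t(y)=e^{-(t-k)y}b_k(e^{-y}),\qquad a_t=y\frac{1+\beta_t^2}{1-\beta_t^2},\qquad H_t=\frac{2y\,\partial_y\beta_t}{1-\beta_t^2}.
\]
Then \( a_t\geq y \), \( |H_t|\leq1 \) by the Schwarz--Pick lemma, and \( H_k(y)=-(y/\sinh y)h_k(e^{-y}) \). Further, let
\[
G_n(y)=\log K_n(e^{-y},e^{-y}),\qquad \LL=1-y\partial_y.
\]

\begin{proposition}
\label{prop:sum}
For every \( \mu \), all integers \( 1\leq k\leq n \), and all \( y>0 \), it holds that
\begin{equation}
\label{sum}
\CC_{k,n}(y):=\int_k^na_tH_t^2\,\dd t=\LL(G_n-G_k)+\frac{H_k^2-H_n^2}2.
\end{equation}
\end{proposition}

The part of \( G_n \) that comes from the behavior of \( \mu \) away from \( 1 \) is nearly linear in \( y \), and \( \LL \) annihilates linear functions. This is why \eqref{sum} gives local results. The same operator appears in Kotani's identity for the Lyapunov exponent \cite{Kot}. The expression \eqref{G} for \( G_n \) used in the proof is a counterpart of the entropy formula of Bessonov and Denisov \cite{BD}.

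Fix \( \theta_0\in(0,1] \), let \( \Gamma=\{\pm e^{\ic\theta}:|\theta|\leq\theta_0\} \), and define
\[
\Lambda_n=\log n+\max_{\zeta\in\Gamma}\log K_n(\zeta,\zeta).
\]

\begin{theorem}
\label{thm:gauss}
There is a constant \( C \), depending only on \( \theta_0 \), such that for every \( \mu \) and all \( n\geq2 \)
\begin{equation}
\label{two-sided}
E_n\leq\frac2\pi\log n+C\sqrt{\Lambda_n}\qquad\text{and}\qquad\frac1n\sum_{k=1}^{n-1}\left(\frac2\pi\log\frac n{\Lambda_n}-E_k\right)_+\leq C.
\end{equation}
If \( \Lambda_n=o(\log^2n) \), then \( E_n/\log n\to2/\pi \) along a set of degrees of density one.
\end{theorem}

For example, \( \Lambda_n=O(\sqrt n) \) when \( \sum\alpha_k^2<\infty \). Hence every measure in the Szeg\H{o} class produces at least \( (1/\pi)\log n-O(1) \) real zeros on average over the degrees up to \( n \).

A measure is doubling on an arc if it does not vanish there and \( \mu(2I)\leq C\mu(I) \) whenever the concentric double \( 2I \) of an arc \( I \) lies in it. For such measures the upper bound of \cite{YY} turns out to be sharp, including the size of its error term.

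\begin{theorem}
\label{thm:doubling}
If \( \mu \) is doubling on two arcs centered at \( 1 \) and \( -1 \), then
\[
\frac1n\sum_{k=n}^{2n-1}\left|E_k-\frac2\pi\log k\right|=O(1).
\]
\end{theorem}

We call \( \zeta\in\T \) a Lebesgue point of positive density if, for some \( w_0>0 \), the total variation of \( \mu-w_0\sigma \) on the arc of length \( r \) centered at \( \zeta \) is \( o(r) \) as \( r\to0 \).

\begin{theorem}
\label{thm:main}
Assume that there are \( c,A>0 \) such that
\begin{equation}
\label{thick}
\mu(I)\geq c|I|^A\quad\text{for every arc }I\subset\Gamma.
\end{equation}
Then there is a set \( \mathcal N\subset\N \) of density one, depending only on \( \mu \), with the following property. For every i.i.d. sequence \( \{\eta_k\} \) with mean zero and variance one and every \( 1\leq p<\infty \),
\[
\E\left|\frac{N_n}{\log n}-\frac2\pi\right|^p\to0\quad\text{as}\quad\mathcal N\ni n\to\infty.
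\]
If, in addition, \( \pm1 \) are Lebesgue points of positive density, then one can take \( \mathcal N=\N \).
\end{theorem}

Condition \eqref{thick} holds, for a suitable \( \theta_0 \), for all measures in Theorem~\ref{thm:doubling}, and it is preserved when an arbitrary symmetric measure is added to \( \mu \). It admits singular continuous and pure point measures, as well as measures with gaps in the support, for which \( \alpha_k\not\to0 \). The last claim of the theorem applies whenever \( \mu \) has a positive continuous weight near \( \pm1 \). By Baxter's theorem, this includes the measures with \( \alpha_k=O(k^{-p}) \), \( p>3/2 \), treated in \cite{YY}. Its proof uses a quantitative form of the value distribution argument of Breimesser and Pearson \cite{BP}. A local condition of a similar kind gives bulk universality on the microscopic scale, see Eichinger, Luki\'c, and Simanek \cite{ELS}.

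Finally, we show that the exceptional degrees cannot be removed from the above theorems, and that the condition \( \Lambda_n=o(\log^2n) \) is optimal in Theorem~\ref{thm:gauss}. We make no optimality claim for \eqref{thick}.

\begin{proposition}
\label{prop:sharp}
Let \( \varepsilon>0 \) be small.
\begin{itemize}
\item[(i)] There is an even weight \( w \), continuous on \( \T\setminus\{1\} \) and satisfying \( |w-1|\leq\varepsilon \), such that \( \liminf E_n/\log n<2/\pi \) for the measure proportional to \( w\,\dd\sigma \).
\item[(ii)] There are \( \delta>0 \) and a measure with \( \Lambda_n\leq\varepsilon\log^2n \) for all large \( n \) such that \( E_n\geq(2/\pi+\delta)\log n \) on a set of degrees of positive upper density.
\end{itemize}
\end{proposition}

\section{Proof of Proposition~\ref{prop:sum} and Theorem~\ref{thm:gauss}}

We write \( f\lesssim g \) if \( f\leq Cg \), and \( f\asymp g \) if \( f\lesssim g\lesssim f \). Constants never depend on the degree or on the point. In this section they do not depend on \( \mu \) either. When \( x \) and \( y \) appear together, \( x=e^{-y} \). Reflecting \( \mu \) through the origin replaces \( \varphi_k(z) \) by \( (-1)^k\varphi_k(-z) \) and \( h_n^2(x) \) by \( h_n^2(-x) \), so every estimate near \( 1 \) has a counterpart near \( -1 \).

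We use the following standard facts \cite[Sections~1.5, 1.7, and~2.2]{Simon}. The polynomial \( \varphi_n^* \) has no zeros in \( \overline\D \), and \( b_n \) is a Blaschke product of degree \( n \). By \eqref{rec},
\begin{equation}
\label{brec}
b_{k+1}=m_k(zb_k),\qquad m_k(w):=\frac{w-\alpha_k}{1-\alpha_kw}.
\end{equation}
The two forms of the Christoffel--Darboux formula give
\begin{equation}
\label{CD}
\begin{aligned}
K_n(z,w)&=\varphi_n^*(z)\overline{\varphi_n^*(w)}\,\frac{1-b_n(z)\overline{b_n(w)}}{1-z\overline w},\\
K_{n+1}(x,x)&=\varphi_n^*(x)^2\,\frac{1-x^2b_n^2(x)}{1-x^2}\geq\varphi_n^*(x)^2,
\end{aligned}
\end{equation}
and the Bernstein--Szeg\H{o} theorem gives
\begin{equation}
\label{BS}
\int|\varphi_k/\varphi_n|^2\dd\sigma=1,\qquad 0\leq k\leq n.
\end{equation}
Lastly, the Green function of the complement of the arc \( \{e^{\ic\theta}:|\theta|\leq\theta_0\} \) is \( O(|z-1|) \) for \( |z|\leq2 \). Since \( K_n(z,z) \) is the maximum of \( |P(z)|^2 \) over polynomials of degree less than \( n \) and unit norm in \( L^2(\mu) \), the Bernstein--Walsh inequality yields
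\begin{equation}
\label{BW}
\log K_n(z,z)\leq\Lambda_n+Cn|z-1|,\qquad|z|\leq2.
\end{equation}

\subsection{Proof of Proposition~\ref{prop:sum}}

Write \( a_t=a_t^++a_t^- \), where
\[
a_t^\pm=\frac y2\left(\frac{1+\beta_t}{1-\beta_t}\right)^{\pm1}.
\]
Between integers, \( \partial_t\beta_t=-y\beta_t \). Hence,
\begin{equation}
\label{a}
\partial_t\log a_t^\pm=\mp(a_t^+-a_t^-),\qquad y\partial_ya_t^\pm=(1\pm H_t)a_t^\pm.
\end{equation}
When \( t \) crosses \( k+1 \), \eqref{brec} shows that \( a_t^\pm \) is multiplied by \( ((1-\alpha_k)/(1+\alpha_k))^{\pm1} \), which does not depend on \( y \). Therefore \( H_t \) is continuous in \( t \). Applying \( y\partial_y \) to the first equation in \eqref{a} gives
\begin{equation}
\label{H}
\partial_tH_t=a_t^-(1-H_t)-a_t^+(1+H_t).
\end{equation}
By \eqref{CD}, \( G_{j+1}-G_j \) is the increment of \( \log(1-\beta_t^2) \) over \( (j,j+1) \). As \( \partial_t\log(1-\beta_t^2)=a_t-y \), we get
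\begin{equation}
\label{G}
G_n-G_k=\int_k^n(a_t-y)\dd t.
\end{equation}
It follows from \eqref{a} and \eqref{H} that
\[
\LL(a_t-y)=(a_t^--a_t^+)H_t=H_t\partial_tH_t+a_tH_t^2.
\]
Integration in \( t \) proves \eqref{sum}.

\subsection{Auxiliary Estimates}

The two lemmas below hold for any law of \( \eta_0 \) with mean zero and variance one, with constants depending on this law. Put \( \eta=(\eta_0,\ldots,\eta_{n-1}) \). The first lemma is a small ball estimate of a known type, compare \cite{RV}.

\begin{lemma}
\label{lem:small}
If \( \Pi \) is an orthogonal projection of rank \( d \) in \( \R^n \), then \( \Prob(|\Pi\eta|\leq1)\lesssim e^{-cd} \) for some \( c>0 \).
\end{lemma}

\begin{proof}
Write the nonzero projections of the coordinate vectors as \( s_kv_k \), with \( |v_k|=1 \) and \( 0<s_k\leq1 \). Then \( \sum s_k^2\,v_k\otimes v_k=\Pi \) and \( \sum s_k^2=d \). Let \( \chi \) be the characteristic function of \( \eta_0 \), let \( g \) be a standard Gaussian vector in the range of \( \Pi \), and let \( \xi \) be a standard Gaussian variable. The geometric Brascamp--Lieb inequality \cite{Ball} states that \( \E\prod f_k(\langle g,v_k\rangle)^{s_k^2}\leq\prod(\E f_k(\xi))^{s_k^2} \) for \( f_k\geq0 \). Hence,
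\[
\E e^{-|\Pi\eta|^2/2}=\E\prod_k\chi(s_k\langle g,v_k\rangle)\leq\prod_k\Big(\E|\chi(s_k\xi)|^{1/s_k^2}\Big)^{s_k^2}.
\]
For some \( t_0>0 \) we have \( |\chi(t)|\leq e^{-t^2/4} \) on \( [-t_0,t_0] \), and so \( |\chi(s_kt)|^{1/s_k^2}\leq e^{-t^2/4} \) there. Thus each expectation on the right is at most \( e^{-c} \), and Markov's inequality finishes the proof.
\end{proof}

Call a random polynomial \emph{admissible} if it has the form \( P=\sum_{k<n}\eta_ke_k \), where the \( e_k \) have real coefficients and form an orthonormal basis of the polynomials of degree less than \( n \) in \( L^2(\mu) \). We count its zeros with the following form of Jensen's inequality. If a function has \( Z \) zeros in a disk of radius \( r \) and is analytic in the closed concentric disk of radius \( re^s \), then
\begin{equation}
\label{Jensen}
Z\log\cosh s\leq\log\big(M(re^s)/M(r)\big),
\end{equation}
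where \( M(\cdot) \) is its maximum modulus on the respective disk.

\begin{lemma}
\label{lem:end}
Let \( n,s\geq2 \) and \( 1\leq p<\infty \). The number of zeros of an admissible polynomial in \( |z-1|\leq e^{-s}/n \) has \( L^p \)-norm \( O_p(1+\Lambda_n/s) \).
\end{lemma}

\begin{proof}
Put \( r=e^{-s}/n \) and fix \( 1\leq d\leq n \). Let \( \Pi \) be the projection onto the orthogonal complement of the polynomials divisible by \( (z-1)^d \), and let \( Q \) be the Taylor polynomial of \( P \) at \( 1 \) of degree \( d-1 \). Cauchy's estimates give
\[
\|\Pi P\|=\|\Pi Q\|\leq\|Q\|\leq M(r)\sum_{j<d}(2/r)^j\leq M(r)(2/r)^d.
\]
On the other hand, \( M(1/n)\lesssim e^{\Lambda_n/2}|\eta| \) by \eqref{BW}. By Lemma~\ref{lem:small} and Chebyshev's inequality, \( \|\Pi P\|\geq1 \) and \( |\eta|\leq\sqrt ne^d \) outside an event of probability \( O(e^{-cd}) \). In that case \eqref{Jensen} bounds the number of zeros by a constant times
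\[
\frac{\Lambda_n+d(s+\log n)}s\lesssim d\left(1+\frac{\Lambda_n}s\right).
\]
The last bound is trivial for \( d>n \), and the lemma follows.
\end{proof}

\subsection{Upper Estimate}

Define
\[
D_n=\int_{1/n}^1\big(h_n^2(e^{-y})+h_n^2(-e^{-y})\big)\frac{\dd y}y.
\]
We have \( 1-h^2\leq\sqrt{1-h^2}\leq1-h^2/2 \) and \( |\dd x|/(1-x^2)=\dd y/(2\sinh y) \). Hence the contribution \( E_n^\circ \) of \( |x|\leq e^{-1/n} \) to \eqref{YY} satisfies
\[
\frac2\pi\log n-C(1+D_n)\leq E_n^\circ\leq\frac2\pi\log n-cD_n+C.
\]
The range \( e^{-1/n}\leq|x|\leq1-e^{-s}/(2n) \) contributes \( O(s) \). The remaining zeros are controlled by Lemma~\ref{lem:end}. Taking \( s=2+\sqrt{\Lambda_n} \), we get
\begin{equation}
\label{ED}
\frac2\pi\log n-C(1+D_n)\leq E_n\leq\frac2\pi\log n-cD_n+C\sqrt{\Lambda_n}.
\end{equation}
This contains the first inequality in \eqref{two-sided}.

\subsection{Lower Estimate}

Let \( 0<y\leq1 \). By \eqref{H}, \( |\partial_tH_t|\leq2a_t \). Thus \( |H_t|\geq|H_j|/2 \) as long as \( \int_j^ta_u\dd u\leq|H_j|/4 \). Since \( a_t\geq y \), it follows that
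\[
\CC_{j,j+1}\geq\tfrac14H_j^2\min\{y,|H_j|/4\},
\]
and so \( H_j^2\leq16y^2+4\CC_{j,j+1}/y \). Therefore,
\begin{equation}
\label{discrete}
\sum_{j=k}^{n-1}h_j^2(e^{-y})\lesssim(n-k)y^2+\frac{\CC_{k,n}(y)}y.
\end{equation}

To estimate \( \CC_{k,n} \), consider the probability densities on \( \R \)
\[
\pi_y(\theta)=\frac1\pi\frac y{\theta^2+y^2},\qquad\omega_y(\theta)=\LL\pi_y(\theta)=\frac2\pi\frac{y^3}{(\theta^2+y^2)^2}.
\]
In integrals against them, functions on \( \T \) are evaluated at \( e^{\ic\theta} \). Poisson's formula reads \( \log\varphi_n^*(x)^2=\int\pi_y\log|\varphi_n|^2\dd\theta \). By the Schwarz--Pick lemma, \( y\partial_y \) applied to \( \log(1-x^2b_n^2(x)) \) or to \( \log(1-x^2) \) gives a bounded function. Hence \eqref{CD} implies that
\begin{equation}
\label{LG}
-C\leq\LL G_{n+1}(y)-\int\omega_y\log|\varphi_n|^2\dd\theta\leq\log\frac1y+C.
\end{equation}
Together with \eqref{sum}, this gives
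\begin{equation}
\label{cost}
\CC_{k+1,n}(y)\leq\int\omega_y\log\left|\frac{\varphi_{n-1}}{\varphi_k}\right|^2\dd\theta+\log\frac1y+C,\qquad0\leq k<n.
\end{equation}

We may assume that \( \Lambda_n\leq n \), since otherwise the second inequality in \eqref{two-sided} is trivial. Take \( k=0 \) in \eqref{cost}. We have \( \log|\varphi_{n-1}|^2\leq\Lambda_n \) for \( |\theta|\leq\theta_0 \), while \( \log|\varphi_{n-1}|^2\leq\Lambda_n+Cn \) everywhere by \eqref{BW}. Moreover, \( \omega_y \) has mass \( O(y^3) \) on \( |\theta|>\theta_0 \). Thus \( \CC_{1,n}(y)\lesssim\Lambda_n+ny^3 \) for \( \Lambda_n/n\leq y\leq1 \), and \eqref{discrete} yields
\begin{equation}
\label{mean}
\frac1n\sum_{k=1}^{n-1}\int_{\Lambda_n/n}^1h_k^2(\pm e^{-y})\frac{\dd y}y\lesssim\int_{\Lambda_n/n}^1\left(y^2+\frac{\Lambda_n}{ny}\right)\frac{\dd y}y\lesssim1.
\end{equation}
Restricting \eqref{YY} to \( |x|\leq e^{-\Lambda_n/n} \) and using \( \sqrt{1-h^2}\geq1-h^2 \), we obtain the second inequality in \eqref{two-sided}.

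If \( \Lambda_n=O(\log^2n) \), then \eqref{mean} and \( |h_k|\leq1 \) give \( \sum_{k<n}D_k=O(n\log\log n) \). Consequently,
\begin{equation}
\label{set}
\mathcal N=\big\{n:\;D_n\leq\sqrt{\log n}\big\}
\end{equation}
has density one. The last claim of the theorem now follows from \eqref{ED}.

\section{Proof of Theorem~\ref{thm:doubling}}

Choose \( \theta_0 \) small compared with the arcs on which \( \mu \) is doubling. Let \( I(\theta,r) \) be the arc of length \( 2r \) centered at \( e^{\ic\theta} \), and put \( m(y)=\mu(I(0,y)) \). It is shown in \cite[Section~3.1]{YY}, following \cite{MT}, that
\begin{equation}
\label{Chr}
K_n(z,z)\asymp\frac1{\mu(I(\theta,1/n))},\qquad z=e^{\ic\theta+u/n},\quad|\theta|\leq\theta_0,\quad u\in\C,\ |u|\leq2.
\end{equation}
Let \( 1/n\leq y\leq\theta_0 \). Iterating the doubling inequality, we deduce from \eqref{Chr} that for some \( A>0 \)
\[
K_{4n}(e^{\ic\theta},e^{\ic\theta})\lesssim\frac{(ny+n|\theta|)^A}{m(y)},\qquad|\theta|\leq\theta_0.
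\]
In particular, \( \Lambda_n\lesssim\log n \), and \( \log K_{4n}(\zeta,\zeta)\lesssim n \) on \( \T \) by \eqref{BW}.

By \eqref{sum}, \( \LL G_{2n}\leq\LL G_{j+1}+1/2 \) for \( j\geq2n \). Average \eqref{LG} over \( 2n\leq j<4n \) and use the concavity of the logarithm to get
\begin{align*}
\LL G_{2n}(y)&\leq\int\omega_y\log\frac{K_{4n}(e^{\ic\theta},e^{\ic\theta})}{2ny}\dd\theta+C\\
&\leq\log\frac1{m(y)}+C\log(2ny)+Cny^3.
\end{align*}
Next, let \( k=\lfloor1/y\rfloor\leq n \). By \eqref{Chr}, \( K_k(x,x)\asymp1/m(y) \). By the Cauchy--Schwarz inequality, the entire function \( u\mapsto K_k(e^{-u},x) \) is \( O(1/m(y)) \) for \( |u|\leq2/k \). Cauchy's estimate then gives \( |y\partial_yG_k|\lesssim1 \), so that \( \LL G_k(y)\geq\log(1/m(y))-C \).

Subtracting these two bounds, we obtain \( \CC_{n,2n}\leq\CC_{k,2n}\lesssim\log(2ny)+ny^3 \). By \eqref{discrete},
\[
\frac1n\sum_{j=n}^{2n-1}D_j\lesssim1+\int_{1/n}^{\theta_0}\left(y^2+\frac{\log(2ny)}{ny}\right)\frac{\dd y}y\lesssim1.
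\]
The theorem follows from the lower bound in \eqref{ED} and the upper bound \( E_j\leq(2/\pi)\log j+O(1) \) of \cite[Theorem~1.4]{YY}.

\section{Proof of Theorem~\ref{thm:main}}

We cut \( (0,1) \) into intervals of unit hyperbolic length and show that on most of them the polynomial is close in distribution to a Gaussian power series. This general scheme, which combines a functional limit theorem with uniform integrability, was used for random Taylor series by Flasche and Kabluchko \cite{FK}. Here the basis is not explicit. Both the uniform integrability and the negligibility of individual summands have to be derived from the recurrence.

\subsection{The Set of Degrees}

For polynomials of degree less than \( n \), the Markov inequality \( \max|P^\prime|\lesssim n^2\max|P| \) holds on each arc of \( \Gamma \), see \cite{Pom}. Hence \( |P| \) exceeds half of its maximum over \( \Gamma \) on a subarc of length \( \gtrsim n^{-2} \). Then \eqref{thick} gives \( K_n(\zeta,\zeta)\lesssim n^{2A} \) on \( \Gamma \), that is,
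\begin{equation}
\label{Lambda}
\Lambda_n\lesssim\log n.
\end{equation}
We shall prove the convergence along any sequence of degrees for which
\begin{equation}
\label{Dsmall}
D_n=o(\log n).
\end{equation}
The set \eqref{set} is such a sequence. The next lemma shows that so is \( \N \) when \( \pm1 \) are Lebesgue points of positive density, since at such a point the integral in \eqref{Leb} tends to zero as \( x\to1 \).

\begin{lemma}
For every \( \mu \), every \( w_0>0 \), and \( 0<y\leq1 \), it holds with an absolute constant that
\begin{equation}
\label{Leb}
h_n^2(x)\lesssim\frac1{w_0}\int\frac{1-x^2}{|\zeta-x|^2}\dd|\mu-w_0\sigma|(\zeta)+(1+ny)^2e^{-2ny}.
\end{equation}
\end{lemma}

\begin{proof}
Write
\[
F(z)=\int\frac{\zeta+z}{\zeta-z}\dd\mu(\zeta)=\frac{1+zf_0(z)}{1-zf_0(z)}.
\]
By Geronimus' theorem \cite[Section~3.1]{Simon}, the Schur iterates of \( f_0 \) are given by \( zf_{k+1}=m_k(f_k) \). Let \( B_0=(w_0-1)/(w_0+1) \) and \( B_{k+1}=m_k(zB_k) \). At almost every \( \zeta\in\T \), both sequences \( f_k(\zeta) \) and \( \overline{\zeta B_k(\zeta)} \) evolve under the automorphisms \( w\mapsto\overline\zeta m_k(w) \) of \( \D \). Hence the pseudohyperbolic distance \( \varrho \) satisfies
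\[
\varrho\big(\zeta f_n,\overline{B_n}\big)=\varrho(\zeta f_0,B_0)=\left|\frac{F-w_0}{F+w_0}\right|\leq\left|\frac{F-w_0}{w_0}\right|^{1/2}.
\]

Let \( m \) be a real automorphism of \( \D \) with \( m(b_n(x))=0 \), so that \( |h_n(x)|=(1-x^2)|(m\circ b_n)^\prime(x)| \). The function \( U=m(B_n)-\overline{m(zf_n)} \) is bounded and harmonic in \( \D \), with \( \partial_zU=(m\circ B_n)^\prime \) and \( |U|\leq2\varrho(\zeta f_n,\overline{B_n}) \) on \( \T \). Differentiating its Poisson integral, we get
\[
(1-x^2)|(m\circ B_n)^\prime(x)|\leq2\int\left|\frac{F-w_0}{w_0}\right|^{1/2}\frac{1-x^2}{|\zeta-x|^2}\dd\sigma.
\]
The function \( F-w_0 \) is the Herglotz integral of \( \mu-w_0\sigma \) and is real at \( x \). Kolmogorov's inequality for conjugate functions, transported from \( 0 \) to \( x \), bounds the square of the right-hand side by a constant times the first term in \eqref{Leb}.

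Finally, \( m\circ b_n-m\circ B_n \) vanishes to order \( n \) at the origin by \eqref{brec}. It therefore equals \( z^n \) times an analytic function bounded by \( 2 \). Its derivative at \( x \), multiplied by \( 1-x^2 \), is \( O((1+ny)e^{-ny}) \).
\end{proof}

\subsection{Zeros in a Hyperbolic Disk}

Fix \( x_0\in(-1,1) \) and let \( \tau(z)=(z+x_0)/(1+x_0z) \). For an admissible \( P \), put
\[
\widetilde P=\sqrt{\tau^\prime}\,(P/\varphi_n^*)\circ\tau,\qquad q_0=b_n\circ\tau.
\]
By \eqref{CD}, the covariance \( \E\big[\widetilde P(z)\overline{\widetilde P(w)}\big] \) is \( k_0(z,w) \), where
\[
k_j(z,w)=\frac{1-q_j(z)\overline{q_j(w)}}{1-z\overline w}
\]
and the \( q_j \) are produced by the Schur algorithm: \( \gamma_j=q_j(0) \) and \( zq_{j+1}=(q_j-\gamma_j)/(1-\gamma_jq_j) \) for \( j<n \). Here \( q_n=\pm1 \), so \( k_n=0 \). A direct computation gives
\begin{equation}
\label{Schur}
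k_j(z,w)=u_j(z)\overline{u_j(w)}\big(1+z\overline wk_{j+1}(z,w)\big),\qquad u_j=\frac{\sqrt{1-\gamma_j^2}}{1+\gamma_jzq_{j+1}}.
\end{equation}

\begin{lemma}
\label{lem:tails}
The number \( Z \) of zeros of \( \widetilde P \) in \( |z|\leq1/16 \) satisfies \( \Prob(Z>Cd^2)\lesssim e^{-cd} \) for \( d\geq1 \). The constants depend only on the law of \( \eta_0 \).
\end{lemma}

\begin{proof}
Since \( Z<n \), we may assume that \( d\leq n \). By \eqref{Schur}, \( k_0(z,w)=\sum_{j<n}g_j(z)\overline{g_j(w)} \), where \( g_j=z^ju_0\cdots u_j \). Hence \( \widetilde P=\sum c_jg_j \), where \( (c_j) \) is the image of \( \eta \) under a real orthogonal matrix. The numbers \( \lambda_j=\prod_{i\leq j}(1-\gamma_i^2)^{1/2} \) are non-increasing, and
\[
g_j(z)=\lambda_jz^j+O(z^{j+1}),\qquad|g_j(z)|\leq2\lambda_j3^{-j}\quad\text{for }|z|\leq1/4.
\]

Let \( S_j=\sum_{i\leq j}|c_i|\lambda_i \) and \( S_{-1}=0 \), and let \( M(\cdot) \) be the maximum modulus of \( \widetilde P \). Applying Cauchy's estimates to the coefficient of \( z^j \) in \( \widetilde P \) and in \( g_0,\ldots,g_{j-1} \), we get
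\[
|c_j|\lambda_j\leq16^jM(1/16)+2\cdot4^jS_{j-1}.
\]
By induction, \( S_{d-1}\leq e^{Cd^2}M(1/16) \). On the other hand,
\[
M(1/4)\leq2S_{d-1}+2\lambda_{d-1}X,\qquad X=\sum_j3^{-j}|c_j|,\qquad\E X\leq3/2.
\]
By Lemma~\ref{lem:small}, outside an event of probability \( O(e^{-cd}) \) we have \( \sum_{j<d}c_j^2\geq1 \) and \( X\leq e^d \). Then \( \lambda_{d-1}\leq S_{d-1} \), so \( M(1/4)\leq e^{Cd^2}M(1/16) \). It remains to use \eqref{Jensen}.
\end{proof}

\subsection{Heavy Indices}

Fix \( \delta\in(0,1) \). We say that an index \( k<n \) is \emph{heavy at} \( y \) if \( \varphi_k^*(x)^2\geq\delta K_n(x,x) \).

\begin{lemma}
\label{lem:heavy}
Assume \eqref{Lambda} and fix \( \gamma\in(0,1) \). The number of indices that are heavy at some \( y\in[1/n,n^{-\gamma}] \) is \( O(\log n/\log\log n) \).
\end{lemma}

\begin{proof}
Constants may depend on \( \delta \) and \( \gamma \), and \( n \) is large. The interval \( [1/n,n^{-\gamma}] \) is covered by boundedly many intervals \( [Y,Y^{1/2}] \) with \( 1/n\leq Y\leq n^{-\gamma} \), so it suffices to consider one of them. Let \( \Sigma=[Y^{1/2},Y^{1/3}] \), and let \( L=\int_\Sigma\dd y/y\asymp\log n \).

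For \( k\geq1 \), denote by \( A_k^\pm(y) \) the limit of \( a_t^\pm(y) \) as \( t\uparrow k+1 \). The corresponding limit of \( \beta_t \) is \( xb_k(x) \). Thus \( A_k^++A_k^-\leq2y/(1-x^2)\leq3 \) for \( y\leq1 \). If \( k \) is heavy at \( y \), then \eqref{CD} gives
\begin{equation}
\label{heavy}
G_n(y)-G_{k+1}(y)\leq\log\frac1\delta,\qquad A_k^+(y)+A_k^-(y)\geq\frac y{1-x^2b_k^2(x)}\geq\frac\delta2.
\end{equation}
Equations \eqref{a} and \eqref{H} are invariant under \( (a^+,a^-,H)\mapsto(a^-,a^+,-H) \). It is therefore enough to bound the length of a list \( 1\leq k_1<\cdots<k_m<n \) in which \( k_i \) is heavy at some \( y_i\in[Y,Y^{1/2}] \) and \( A_{k_i}^+(y_i)\geq\delta/4 \). Put \( t_i=k_i+1 \). We shall find a point \( y\in\Sigma \) at which \( \CC_{t_1,n}(y) \) is \( O(\log n) \), while each group of boundedly many indices contributes \( \gtrsim\log L \) to it.

\emph{Step 1: \( \CC_{t_1,n}(y)\lesssim\log n \) for all \( y\in\Sigma \).} By \eqref{cost}, we need to bound \( \int\omega_yR\,\dd\theta \) from above, where \( R=\log|\varphi_{n-1}/\varphi_{k_1}|^2 \). Note that if \( g\geq0 \) and \( \int g\,\dd\sigma=1 \), then concavity of the logarithm gives
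\begin{equation}
\label{logplus}
\int\pi_v\log^+g\,\dd\theta\leq\log\left(1+\int\pi_vg\,\dd\theta\right)\lesssim\log n,\qquad1/n\leq v\leq1.
\end{equation}
For \( |\theta|\leq\theta_0 \) we have \( R\leq\Lambda_n+\log^+|\varphi_{k_1}|^{-2} \) and \( \omega_y\leq2\pi_y \). By \eqref{BS} and \eqref{logplus}, this range contributes \( O(\log n) \). For \( |\theta|>\theta_0 \) we have \( \omega_y\lesssim\pi_{y_1} \), because \( y^3\leq Y\leq y_1 \). Moreover,
\[
\int\pi_{y_1}R^+\dd\theta=\log\frac{\varphi_{n-1}^*(e^{-y_1})^2}{\varphi_{k_1}^*(e^{-y_1})^2}+\int\pi_{y_1}\log^+\left|\frac{\varphi_{k_1}}{\varphi_{n-1}}\right|^2\dd\theta\lesssim\log n.
\]
Indeed, the first term is at most \( \log(1/\delta) \) by \eqref{CD} and the heaviness of \( k_1 \). The second is again covered by \eqref{BS} and \eqref{logplus}.

\emph{Step 2: choice of \( y \).} Put \( p_t=(1+H_t)/2\in[0,1] \). By \eqref{a}, \( a_t^+ \) is non-decreasing in \( y \), and \( y\partial_y\log A_{k_i}^+=2p_{t_i} \). As \( \delta/4\leq A_{k_i}^+\leq3 \) on \( \Sigma \), it follows that \( \int_\Sigma p_{t_i}\dd y/y\lesssim1 \). Hence there is \( y\in\Sigma \) with \( \sum_ip_{t_i}(y)\lesssim m/L \). Fix this \( y \). After discarding at most half of the indices, we may assume that
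\begin{equation}
\label{psmall}
p_{t_i}(y)\lesssim1/L\quad\text{for all }i.
\end{equation}

\emph{Step 3: there is \( M=M(\delta) \) such that}
\begin{equation}
\label{reset}
\int_{t_i}^{t_{i+M}}a_t^-(y)\dd t\geq1\quad\text{whenever }i+M\leq m.
\end{equation}
The function \( r_t=\log(a_t^+(y)/a_t^+(y_i)) \) is continuous in \( t \), and \( r_{t_i}\leq\log(12/\delta) \). Since \( a_t^+(y)\geq a_t^+(y_i) \), \eqref{a} gives \( \partial_tr_t\leq a_t^-(y) \). If \eqref{reset} fails, then \( r_t\leq\log(12e/\delta) \) on \( [t_i,t_{i+M}] \). For \( i<l\leq i+M \) we then have
\[
A_{k_l}^+(y_i)\geq\frac\delta{12e}A_{k_l}^+(y)\geq\frac\delta{12e}A_{k_l}^+(y_l)\geq\frac{\delta^2}{150}.
\]
As \( a_t \) is non-increasing between integers, \( a_t(y_i)\geq\delta^2/150 \) on each of the intervals \( [k_l,k_l+1) \). Now \eqref{G} and \eqref{heavy} give \( M(\delta^2/150-y_i)\leq\log(1/\delta) \). This is false for a suitable \( M \) and all large \( n \).

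\emph{Step 4: \( \CC_{t_i,t_{i+M}}(y)\gtrsim\log L \).} By \eqref{H},
\[
\partial_tp_t=a_t^-(1-p_t)-a_t^+p_t.
\]
Let \( \epsilon=L^{-1/2} \), and note that \( H_t^2\geq1/2 \) whenever \( p_t\leq\epsilon \). Suppose first that \( p_t\leq\epsilon \) throughout \( [t_i,t_{i+M}] \). Integrating the equation and using \eqref{reset}, we get \( 1-\epsilon\leq\epsilon+\epsilon\int a_t^+\dd t \). Hence \( \CC_{t_i,t_{i+M}}\gtrsim\sqrt L \). Otherwise, let \( t^\prime \) be the last point of the interval at which \( p_t=\epsilon \). Then \( p_t\leq\epsilon \) on \( [t^\prime,t_{i+M}] \). Since \( \partial_tp_t\geq-a_t^+p_t \), \eqref{psmall} gives
\[
\int_{t^\prime}^{t_{i+M}}a_t^+\dd t\geq\log\frac\epsilon{p_{t_{i+M}}}\geq\frac12\log L-C,
\]
and the claim follows again.

Adding the bounds of Step 4 over disjoint intervals and comparing with Step 1, we obtain \( m\lesssim\log n/\log L \).
\end{proof}

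\subsection{Conclusion of the Proof}

Let \( n\to\infty \) along a sequence satisfying \eqref{Dsmall}. Using the maps \( z\mapsto1/z \) and \( z\mapsto-z \), we reduce the count on each of the four intervals into which \( 0,\pm1 \) divide \( \R \) to a count on \( (0,1) \). The polynomial to be considered there is admissible, for \( \mu \) or its reflection, with
\[
e_k(z)=\pm\varphi_k(z)\qquad\text{or}\qquad e_k(z)=\pm z^{n-1-k}\varphi_k^*(z).
\]
In both cases \( |e_k(x)|\leq\varphi_k^*(x) \) on \( (0,1) \).

Put \( \dd s=2\dd x/(1-x^2) \), \( x_j=\tanh(j/2) \), and \( J_j=[x_j,x_{j+1}) \). Each \( J_j \) has \( s \)-length one. Let \( Z_j \) be the number of zeros of \( P \) in \( J_j \). By Lemma~\ref{lem:tails}, all moments of \( Z_j \) are bounded uniformly in \( j \) and \( n \). Let \( \ell=\lfloor\log n\rfloor \). Combining this bound with Lemma~\ref{lem:end}, applied with parameter \( \sqrt{\log n} \), we see that the number of zeros in \( [x_\ell,1] \) has \( L^p \)-norm \( O(\sqrt{\log n}) \). In particular, \( N_n/\log n \) is bounded in every \( L^p \). It thus suffices to prove that
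\begin{equation}
\label{goal}
\frac1\ell\sum_{j<\ell}Z_j\to\frac1{2\pi}\quad\text{in }L^2.
\end{equation}

Since \( h_n\dd s=\dd\log\frac{1+b_n}{1-b_n} \), formula \eqref{CD} gives, for \( -1<\xi<\xi^\prime<1 \),
\begin{equation}
\label{corr}
\frac{K_n(\xi,\xi^\prime)}{\sqrt{K_n(\xi,\xi)K_n(\xi^\prime,\xi^\prime)}}=\frac{\cosh\big(\frac12\int_\xi^{\xi^\prime}h_n\dd s\big)}{\cosh\big(\frac12\int_\xi^{\xi^\prime}\dd s\big)}.
\end{equation}
Fix \( \delta\in(0,1/2) \), and let \( \mathcal J \) be the set of \( j<\ell \) with \( \int_{J_j}h_n^2\dd s\leq\delta^2 \). By \eqref{Dsmall}, it omits \( o(\ell) \) indices. If \( \nu \) of the intervals \( J_j \), \( j\in\mathcal J \), lie between \( \xi \) and \( \xi^\prime \), then the correlation \eqref{corr} is at most
\begin{equation}
\label{decay}
2\exp\left(-\frac12\int_\xi^{\xi^\prime}(1-|h_n|)\dd s\right)\leq2e^{-\nu/4}.
\end{equation}
Hence, for any choice of points \( \xi_j\in J_j \), \( j\in\mathcal J \), the Gram matrix of the normalized reproducing kernels at these points has bounded norm. Therefore,
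\begin{equation}
\label{Bessel}
\sum_{j\in\mathcal J}\frac{e_k^2(\xi_j)}{K_n(\xi_j,\xi_j)}\lesssim1\quad\text{for every }k.
\end{equation}

Call \( j\in\mathcal J \) \emph{good} if \( e_k^2(x)\leq\delta K_n(x,x) \) for all \( k<n \) and all \( x\in J_j \). By \eqref{Bessel}, each \( k \) violates this condition for \( O(1/\delta) \) values of \( j \). An index \( k \) that violates it at \( x=e^{-y} \) is heavy at \( y \). If \( \gamma\ell+C\leq j<\ell \), then \( 1/n\leq y\leq n^{-\gamma} \). By Lemma~\ref{lem:heavy}, at most \( \gamma\ell+o(\ell) \) indices \( j<\ell \) fail to be good. As \( \gamma \) is arbitrary, their number is \( o(\ell) \). This remains true if \( \delta=\delta_n \) tends to zero slowly enough, which we now assume.

Let \( j=j(n) \) be any sequence of good indices. Apply the construction preceding Lemma~\ref{lem:tails} with \( x_0=x_j \), so that \( J_j \) corresponds to \( J_0 \). By \eqref{Schur}, the random analytic function \( X_n=\widetilde P/u_0 \) has covariance
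\[
\frac{1-q(z)\overline{q(w)}}{1-z\overline w},\qquad q=zq_1=\frac{q_0-q_0(0)}{1-q_0(0)q_0},
\]
and it has \( Z_j \) zeros in \( J_0 \). Since \( \int_{J_j}|h_n|\dd s\leq\delta_n \), the functions \( q \) tend to zero on \( J_0 \). At each point of \( J_0 \), the coefficients of the individual \( \eta_k \) in \( X_n \) are uniformly \( O(\delta_n^{1/2}) \). By Lindeberg's theorem, the finite-dimensional distributions of \( X_n \) on \( J_0 \) converge to those of the power series \( X(z)=\sum_{l\geq0}\xi_lz^l \) with i.i.d. standard real Gaussian coefficients. The bound \( \E|X_n(z)|^2\leq1/(1-|z|^2) \) gives tightness in the space of analytic functions on \( \D \). Thus \( X_n\to X \) in distribution in this space.

Almost surely, the real zeros of \( X \) are simple and avoid the endpoints of \( J_0 \). By Hurwitz's theorem and conjugate symmetry, \( Z_j \) converges in distribution to the number of zeros of \( X \) in \( J_0 \). Since all moments are bounded, Kac's formula gives
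\[
\E Z_j\to\frac1\pi\int_{J_0}\frac{\dd x}{1-x^2}=\frac1{2\pi}.
\]

Now take two sequences of good indices \( j<j^\prime \) with the number of good indices between them tending to infinity. By \eqref{decay}, the same argument shows that the corresponding pair of functions converges to two independent copies of \( X \). Hence \( \E\big[(Z_j-\frac1{2\pi})(Z_{j^\prime}-\frac1{2\pi})\big]\to0 \). For each fixed \( \nu \), only \( O(\ell) \) pairs of good indices have at most \( \nu \) good indices between them. Moreover, only \( o(\ell^2) \) pairs involve an index that is not good. Expanding the square proves \eqref{goal}, and with it the theorem.

\section{Proof of Proposition~\ref{prop:sharp}}

\subsection{Proof of (i)}

Let \( n_j=2^{2^j} \). Define \( v(\theta)=0 \) for \( \pi/2<|\theta|\leq\pi \) and
\[
v(\theta)=\sin(n_j|\theta|)\quad\text{for}\quad\pi/n_j<|\theta|\leq\pi/n_{j-1},\quad j\geq1.
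\]
The weight \( w(e^{\ic\theta})=1+\varepsilon v(\theta) \) is even and continuous away from \( \theta=0 \), and \( \Lambda_n\lesssim\log n \). Take \( n=n_j+1 \) and \( n^{-0.9}\leq y\leq n^{-0.6} \). All error terms below are uniform in this range as \( j\to\infty \).

Let \( V \) be the \( n\times n \) Toeplitz matrix with symbol \( v \), so that \( \|V\|\leq1 \). Let \( u \) be the unit vector proportional to \( (1,x,\ldots,x^{n-1}) \), and let \( u^* \) be its reversal. It follows from \eqref{CD} that
\[
h_n(x)=\frac{x^{n-1}K_n(x,1/x)}{K_n(x,x)}=\frac{\langle(I+\varepsilon V)^{-1}u,u^*\rangle}{\langle(I+\varepsilon V)^{-1}u,u\rangle}.
\]
Since \( ny\to\infty \), we have \( \langle u,u^*\rangle=o(1) \) and
\[
\langle Vu,u^*\rangle=\int_{-\pi}^\pi v(\theta)e^{-\ic n_j\theta}\frac{1-x^2}{(1-xe^{\ic\theta})^2}\frac{\dd\theta}{2\pi}+o(1).
\]
Substitute \( \theta=yt \). In the variable \( t \), the sets \( \pi/n_j<|\theta|\leq\pi/n_{j-1} \) exhaust \( \R\setminus\{0\} \), and on them
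\[
v(\theta)e^{-\ic n_j\theta}=\frac{\operatorname{sgn}t}{2\ic}\big(1-e^{-2\ic n_jyt}\big).
\]
By dominated convergence and the Riemann--Lebesgue lemma,
\[
\langle Vu,u^*\rangle\to\frac1{2\pi\ic}\int_\R\frac{\operatorname{sgn}t}{(1-\ic t)^2}\dd t=\frac1\pi.
\]
Thus \( h_n(x)=-\varepsilon/\pi+O(\varepsilon^2)+o(1) \). For small \( \varepsilon \) this gives \( D_n\gtrsim\varepsilon^2\log n \), and the claim follows from \eqref{ED}.

\subsection{Proof of (ii)}

For a large integer \( N \), let \( d=\lfloor\varepsilon\log N\rfloor \) and \( z_l=1-e^{-l}/N \), \( 1\leq l\leq d \). The measure proportional to \( \prod_l|1-z_l\zeta|^{-2}\dd\sigma \) has \( d \)-th orthonormal polynomial
\[
\psi(z)=\kappa\prod_l(z-z_l),\qquad\kappa^2=\int\prod_l|1-z_l\zeta|^{-2}\dd\sigma.
\]
Let \( \alpha_N,\ldots,\alpha_{N+d-1} \) be its first \( d \) recurrence coefficients. Do this for each \( N \) in a sequence \( N_j \) with \( N_{j+1}=N_j^2 \), and set all other \( \alpha_k \) equal to zero.

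By \eqref{rec}, passing through such a block multiplies \( \max_\T|\varphi_k| \) by at most \( 2^d\kappa\leq(2Ne^d)^d \). Hence \( \Lambda_n\leq C\varepsilon\log^2n \) for large \( n \), with an absolute constant \( C \). After renaming \( \varepsilon \), this is the required bound.

The transfer matrix of the block maps \( (\varphi_N,\varphi_N^*) \) to \( (\varphi_{N+d},\varphi_{N+d}^*) \), maps \( (1,1) \) to \( (\psi,\psi^*) \), and has determinant \( z^d \). Therefore,
\[
b_{N+d}-\frac\psi{\psi^*}=\frac{z^d(b_N-1)\varphi_N^*}{\psi^*\varphi_{N+d}^*}.
\]
By \eqref{BS} and the bound for point evaluations in the Hardy space, \( |\varphi_N^*/\varphi_{N+d}^*|^2\leq1/(1-z_i^2)\leq N^2 \) at \( z_i \). The same bound at \( z_d \) gives a lower estimate for \( \kappa \). For \( i\leq d/2 \) it yields
\[
\psi^*(z_i)^2\geq(1-z_d^2)\prod_l\left(\frac{1-z_lz_i}{1-z_lz_d}\right)^2\geq N^{-2}\left(\frac{e^{d/4}}2\right)^{d/2},
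\]
because each ratio is at least \( 1 \), and those with \( l\geq3d/4 \) are at least \( e^{d/4}/2 \). Since \( \psi(z_i)=0 \), we conclude that \( b_{N+d}(z_i)\to0 \) as \( N\to\infty \), uniformly in \( i\leq d/2 \).

Let \( 2N\leq n\leq3N \). Then \( b_n=z^{n-N-d}b_{N+d} \) with \( n-N-d\geq n/3 \). Consequently, \( |h_n(\pm e^{-y})|\lesssim(1+ny)e^{-ny/3} \) for \( 1/n\leq y\leq1 \). Thus \( D_n=O(1) \) and \( E_n^\circ=(2/\pi)\log n+O(1) \).

The points \( z_i \), \( 2\leq i\leq d/2 \), lie in \( (e^{-1/n},1) \), consecutive ones are at \( s \)-distance at least one, and \( b_n(z_i)\to0 \). By \eqref{corr}, the correlation of \( P_n(z_i) \) and \( P_n(z_{i+1}) \) is at most \( (1+o(1))/\cosh(1/2) \). Hence the Gaussian polynomial \( P_n \) changes sign between each two consecutive points with probability bounded away from zero. These zeros are not counted in \( E_n^\circ \), so
\[
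E_n\geq\frac2\pi\log n+cd-O(1),\qquad2N\leq n\leq3N.
\]
The union of the intervals \( [2N_j,3N_j] \) has positive upper density, which finishes the proof.

\end{document}
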